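\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\n}{\mf n}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{Cyclotomic Gaudin models: opers and multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cyclotomic Gaudin algebra of a simple Lie algebra $\g$ and an automorphism $\sigma$ on tensor products of finite-dimensional irreducible modules. For every $\sigma$, each solution of the cyclotomic Bethe equations, including the degenerate ones, gives a joint eigenvalue.

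For diagram automorphisms we prove completeness, for all positions of the marked points. The eigenvalues are exactly the monodromy-free cyclotomic opers, and on the $\g^\sigma$-singular vectors the algebra has one-dimensional eigenspaces and a cyclic vector. Multiplicity one also holds for $\mf{sl}_n\supset\mf{so}_n$. We show that it fails for general $\sigma$.
\end{abstract}
\maketitle

\section{Introduction and overview}

Let $\g$ be a complex simple Lie algebra, $\omega$ a primitive $T$th root of unity, and $\sigma$ an automorphism of $\g$ with $\sigma^T=1$. Take points $z_1,\dots,z_N\in\C^\times$ in different orbits of $\Gamma=\langle\omega\rangle$. To these data Vicedo and Young \cite{VY1} attached the \emph{cyclotomic Gaudin algebra} $\mathscr Z\subset U(\g)^{\otimes N}$. It is commutative, it commutes with the diagonal action of $\mf k:=\g^\sigma$, and it contains the Hamiltonians
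\begin{equation}\label{quad}
\mc H_i=\sum_{p=0}^{T-1}\sum_{j\ne i}\frac{I^{a(i)}\,\sigma^pI_a^{(j)}}{z_i-\omega^{-p}z_j}+\sum_{p=1}^{T-1}\frac{(\sigma^pI^{a})^{(i)}I_a^{(i)}}{(1-\omega^{-p})z_i},
\end{equation}
where $I_a,I^a$ are dual bases of $\g$ and $a$ is summed over.

The main theorem of \cite{VY1} turns each solution of the cyclotomic Bethe equations into a vector that satisfies the eigenvalue equations in a tensor product of Verma modules. It does not say whether this vector survives in the finite-dimensional quotient, or whether the whole spectrum is obtained. Completeness is posed there as an open problem.

\bigskip

Fix a $\sigma$-stable decomposition $\g=\n_-\oplus\h\oplus\n$ with Weyl vector $\varrho$. Let $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_N}$ be a product of finite-dimensional irreducible modules. Write $M_\mu\subset V$ for the space of $\mf k$-singular vectors of weight $\mu$, and $M=\bigoplus_\mu M_\mu$. As in \cite{VY1}, define a $\sigma$-invariant weight $\lambda_0$ by
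\[
\lambda_0(h)=\sum_{r=1}^{T-1}\frac{\tr_\n(\sigma^{-r}\ad h)}{1-\omega^r},\qquad\text{and put}\quad\theta:=\lambda_0+\varrho .
\]
An $\h^*$-valued function $\lambda(t)$ is \emph{equivariant} if $\omega\lambda(\omega t)=\lambda(t)\circ\sigma^{-1}$. We write $[\lambda]$ for the oper of the connection $\partial_t+p_{-1}-\lambda(t)$ for the Langlands dual Lie algebra ${}^L\g$. Let $\mc X$ be the set of rational ${}^L\g$-opers $\chi$ on $\mathbb P^1$ such that
\begin{enumerate}
\item[(a)] $\chi$ is regular on $\C^\times\setminus\bigcup_i\Gamma z_i$ and has at most a regular singularity at $\infty$;
\item[(b)] at $z_i$ it has a regular singularity with residue given by $\lambda_i$ and trivial monodromy;
\item[(c)] at $0$ it equals $[\lambda]$ for some equivariant series $\lambda\in\lambda_0/t+\h^*[[t]]$.
\end{enumerate}
Every solution of the Bethe equations gives a point of $\mc X$. So do degenerate solutions, whose roots collide with one another or with the $z_i$. In \S\ref{sec:opers} we recall how an oper encodes a joint eigenvalue.

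\begin{thm}\label{A}
For every $\sigma$, each $\chi\in\mc X$ is a joint eigenvalue of $\mathscr Z$ on $M$.
\end{thm}

\begin{thm}\label{B}
Let $\sigma$ be a diagram automorphism of order $T>1$, and let the $z_i$ and $\lambda_i$ be arbitrary.
\begin{enumerate}
\item The joint eigenvalues of $\mathscr Z$ on $M$ are exactly the points of $\mc X$.
\item Every joint eigenspace in $M$ is one-dimensional. The image of $\mathscr Z$ in $\operatorname{End}M$ is a Frobenius algebra, and $M$ is its regular representation.
\item If $T=2$ and the $z_i$ are real or generic, then $M$ has an eigenbasis labelled by $\mc X$.
\end{enumerate}
\end{thm}

Outside type $A_{2n}$, the weight $\lambda_0$ in Theorem \ref{B} is dominant integral. Then $\mc X$ is the set of $\Gamma$-equivariant opers satisfying (a) with trivial monodromy and residues given by $\lambda_0,\dots,\lambda_N$ (\S\ref{sec:diag}). Multiplicity one extends to a second family.

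\begin{thm}\label{C}
Suppose that $\sigma e=\omega e$ for a principal nilpotent $e\in\n$. If $\theta+T\mu$ is dominant, then every joint eigenspace in $M_\mu$ is one-dimensional. If moreover $T=2$ and the $z_i$ are real, then $\mathscr Z$ is diagonalizable on $M_\mu$.
\end{thm}

For $\mf{sl}_n\supset\mf{so}_n$ this covers every $\mu$. Taking $N=1$, we obtain commuting operators that separate all branching multiplicities for $\mf{sl}_n\supset\mf{so}_n$, $\mf{sl}_{2n}\supset\mf{sp}_{2n}$ and $E_6\supset F_4$. One might expect multiplicity one for all $\sigma$, at least for generic $z_i$. This is false.

\begin{thm}\label{D}
Let $\g=\mf{sl}_6$, $T=12$, $\sigma=\operatorname{Ad}\operatorname{diag}(1,\omega,\omega^2,\omega^6,\omega^7,\omega^8)$ and $V=\C^6\otimes S^3\C^6$. For all $z_1,z_2$, some $M_\mu$ contains a two-dimensional joint eigenspace of $\mathscr Z$.
\end{thm}

\bigskip

For $T=1$ the analogue of Theorem \ref{B} is due to Mukhin, Tarasov and Varchenko \cite{MTV} in type A. In general it is due to Rybnikov \cite{R1}, building on Feigin, Frenkel and Rybnikov \cite{FFRy}. For $T>1$ the closest results known to us are the following. Varchenko and Young \cite{VaY} showed, for diagram automorphisms and under further conditions, that the Bethe vectors of isolated solutions are nonzero. Lacroix and Vicedo \cite{LV} introduced cyclotomic opers and conjectured that they describe the spectrum. Modules at infinity were added to the model in \cite{VY3}, and related Poisson-commutative algebras are studied in \cite{PY}. For the trigonometric model, Ilin, Kamnitzer and Rybnikov \cite{IKR} found a cyclic vector for generic twists and expected one for all twists. Our example disproves that expectation (Remark \ref{rem:ikr}).

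We borrow several ideas. From \cite{FFRy,R1} we take the device of switching on a principal nilpotent background at infinity and then removing it by central characters. For most diagram automorphisms the background is not a character, so we replace it by an induced module together with a differential. The subalgebras involved are like those of \cite{Ra}. The comparison of Hilbert series in \S\ref{sec:origin} is modelled on \cite{FG}, and the use of the centralizer of the quadratic Hamiltonians on \cite{R2}.

\bigskip

Section \ref{sec:model} recalls the model, and \S\ref{sec:bethe} proves Theorem \ref{A}. In \S\ref{sec:origin} we analyse the Hamiltonians near the origin, which gives the converse for diagram automorphisms. Multiplicity one is proved in \S\ref{sec:mult}. Examples, including Theorem \ref{D}, are in \S\ref{sec:ex}.

Some questions remain open. We do not prove a converse to Theorem \ref{A} for general $\sigma$. Theorem \ref{B}(1) identifies sets, not schemes. Finally, we do not know whether the spectrum on $M_\mu$ is simple for real $z_i$ for every involution and every $\mu$.

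\section{The cyclotomic Gaudin model}\label{sec:model}

\subsection{Notation}
Let $\g_k$ be the $\omega^k$-eigenspace of $\sigma$ and $\Pi_k$ the projector onto it. A $\g$-valued function is \emph{equivariant} if $x(\omega t)=\sigma x(t)$, and a superscript $\Gamma$ denotes equivariant elements. Set $\mf b=\h\oplus\n$, $\mf b_-=\h\oplus\n_-$ and
\[
\mf p=\g[t]^\Gamma,\qquad\mf l=(t^{-1}\g[t^{-1}])^\Gamma,\qquad\mf L=\mf p\oplus\mf l .
\]
We pair Laurent polynomials by the constant term of $\langle x(t),y(t)\rangle$. The \emph{height} is the eigenvalue of $\check\varrho\in\h^\sigma$. Weights of $\mf k$ are regarded as $\sigma$-invariant elements of $\h^*$. For $0\le k<T$ one has
\begin{equation}\label{gamma}
\sum_{r=1}^{T-1}\frac{\omega^{-kr}}{1-\omega^r}=\frac{T-1}2-k,\qquad\text{so}\qquad\theta|_{\h^\sigma}=\sum_{k=0}^{T-1}\Big(\frac T2-k\Big)\tr_{\n\cap\g_k}\ad .
\end{equation}
In particular $\theta=T\varrho_{\mf k}$ if $T=2$, and also for triality with $T=3$.

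\subsection{The Hamiltonians}
Let $\mathbb V$ be the vacuum module of $\widehat\g$ at the critical level and $\mf z\subset\mathbb V$ its space of singular vectors. For $A\in\g$ the \emph{current}
\[
A(u)=\sum_{k=0}^{T-1}\frac{\sigma^kA}{u-\omega^{-k}t}
\]
is an equivariant function of $t$. It acts on $V$ by evaluation at the $z_i$. Inserting $X\in\mathbb V$ at $u$ in cyclotomic coinvariants gives an operator $X(u)$. By \cite[\S2.7]{VY1} it is computed by a recursion
\[
(A[-n]X)(u)=X(u)\frac{A^{(n-1)}(u)}{(n-1)!}+\sum_{k\neq0}\sum_{p\ge0}\frac{c_{knp}}{u^{n+p}}\big((\sigma^kA)[p]X\big)(u)
\]
with universal constants $c_{knp}$. Hence, for $Z\in\mf z$ of degree $d$, the operator $Z(u)$ is a linear combination of terms
\begin{equation}\label{terms}
u^{-r}A_1^{(m_1)}(u)\cdots A_q^{(m_q)}(u),\qquad r\ge0,\quad r+\sum_a(m_a+1)=d,
\end{equation}
of $\h^\sigma$-weight zero. The terms with $r=0$ are given by the same formula as for $T=1$. The algebra $\mathscr Z$ is generated by the values of the $Z(u)$, and $\mc H_i$ is the residue at $z_i$ of the quadratic Hamiltonian $S(u)$.

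Let $\mf q$ be a Lie algebra of equivariant rational functions. Any finite-dimensional subspace of $\mf q$ injects into some $\g^{\oplus N}$ by evaluation. By the PBW theorem, an element of $U(\mf q)$ that vanishes under all evaluation maps is zero. So the relation $[Z(u),Z'(v)]=0$ of \cite{VY1} holds in $U(\mf q)$, and thus on any module on which the currents act.

\subsection{Modules at infinity}
Call an $\mf l$-module $E$ \emph{smooth} if it is killed by $(t^{-k}\g[t^{-1}])^\Gamma$ for some $k$. The currents act on $E$ by
\begin{equation}\label{expand}
A(u)=-T\sum_{m\ge1}u^{m-1}(\Pi_{-m}A)t^{-m},
\end{equation}
so the $Z(u)$ act on $V\otimes E$. Substituting \eqref{expand} into \eqref{terms} gives a series in $U(\mf l)((u))$. Its coefficients generate a commutative subalgebra $\mc Z\subset U(\mf l)$, graded by degree in $t^{-1}$. The diagonal action of $\mc Z$ on $V\otimes E$ gives the Laurent coefficients of the $Z(u)$ at $0$. In particular $\mc Z$ and $\mathscr Z$ have the same image in $\operatorname{End}V$.

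Let $\mf q_u$ consist of the equivariant rational functions with poles only in $\Gamma u\cup\{\infty\}$. Extend $\mf L$ centrally by the multiple of the residue cocycle at $\infty$ that cancels, on $\mf q_u$, the critical cocycle at $u$. This is possible by the residue theorem. Let $\Ind E$ be the module over this extension induced from $E$. It is free over $U(\mf p)$, so $(V\otimes\Ind E)/\mf p=V\otimes E$.

\begin{lem}\label{funct}
The map $V\otimes E\to V\otimes E'$ induced by a homomorphism $\Ind E\to\Ind E'$ commutes with every $Z(u)$.
\end{lem}
\begin{proof}
The algebra $\mf q_u$ is complementary to the functions vanishing at $\infty$ and regular at $u$. As in \cite[\S2.4]{VY1}, this gives $(V\otimes\Ind E\otimes\mathbb V)/\mf q_u=V\otimes E$. Since $\mf p$ kills $Z$, the map $[v\otimes w]\mapsto[v\otimes w\otimes Z]$ is defined on $(V\otimes\Ind E)/\mf p$. It is natural in the module $\Ind E$, and the swapping recursion identifies it with $Z(u)$.
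\end{proof}

\subsection{Opers}\label{sec:opers}
We use three known results.

(O1) \cite{FF,F2}. The algebra $\mf z$ is the algebra of gauge-invariant differential polynomials on ${}^L\g$-opers. We write $Z[\chi](u)$ for the value of $Z$ on $\chi$ at $u$, and $Z[\lambda]$ when $\chi=[\lambda]$. The map $Z\mapsto Z[\lambda]$ is the free-field map used in \cite{FFR,VY1}. There are generators $Z_j$ whose symbols are the basic invariants $P_j$ of $\g$, of degrees $d_j$. We call $\chi$ a \emph{joint eigenvalue} if some vector $v\ne0$ has $Z(u)v=Z[\chi](u)v$ for all $Z$ and $u$.

(O2) \cite{FG}. For $\kappa$ dominant integral, let $\Op^\kappa$ be the space of local opers with regular singularity, residue given by $\kappa$, and trivial monodromy. On the Weyl module induced from $V_\kappa$, the modes of $\mf z$ satisfy the equations of $\Op^\kappa$.

(O3) \cite[\S2--3]{F1}. Suppose $\chi$ lies in $\Op^{\kappa_x}$ at each point $x$ of a disc, with $\kappa_x=0$ except perhaps at one point. The meromorphic $\lambda$ with $[\lambda]=\chi$ correspond to horizontal flags, that is, to points $F$ of the dual flag variety. The function $\lambda_F$ has simple poles. Its residue at $x$ is $g(\kappa_x+\varrho)-\varrho$, where $g\in W$ is the position of $F$ relative to the oper flag at $x$. Generic position gives $g=1$, and codimension one gives a simple reflection. At a simple pole with residue $-\alpha_c$, the oper $[\lambda]$ is regular exactly when the constant term of $\lambda$ is orthogonal to $\alpha_c$. We call this condition the \emph{Bethe equation}.

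\section{Eigenvalues from Miura opers}\label{sec:bethe}

\subsection{Bethe vectors with a module at infinity}
Take nodes $c(1),\dots,c(m)$ and points $w_1,\dots,w_m\in\C^\times$, with the orbits of all $z_i$ and $w_j$ disjoint. Let $r(t)$ be an equivariant $\h^*$-valued polynomial of degree less than $k$, where $k\ge T$. Put
\begin{equation}\label{lam}
\lambda(t)=\frac{\lambda_0}t+\sum_{p=0}^{T-1}\Big(\sum_i\frac{\lambda_i\circ\sigma^{-p}}{t-\omega^pz_i}-\sum_j\frac{\alpha_{c(j)}\circ\sigma^{-p}}{t-\omega^pw_j}\Big)+r(t).
\end{equation}
Let $E_r$ be the right Verma module over $\mf l$, truncated after $t^{-k}$. Its generator is killed by the $\n_-$-valued elements, and $H(u)$ acts on it by $r(u)(H)$ for $H\in\h$. We regard $V^*$ as a right module.

\begin{lem}\label{bethe}
If $\lambda$ satisfies the Bethe equation at every $w_j$, then $V^*\otimes E_r$ contains a nonzero joint eigenvector with eigenvalue $[\lambda]$. It lies at height $m$ from the top vector $\mathsf v$.
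\end{lem}
\begin{proof}
Suppose first that $r=0$ and that $V^*\otimes E_r$ is replaced by a tensor product of right Verma modules with arbitrary weights. The main theorem of \cite[\S4.7]{VY1} then says that
\begin{equation}\label{eig}
\mathsf v\Psi\,\big(Z(u)-Z[\lambda](u)\big)=0 .
\end{equation}
By the construction in \cite[\S4.6]{VY1}, $\Psi$ is a polynomial in the currents $A(w_j)$, $A\in\n$, that does not depend on the sites. Its PBW symbol is $\pm\prod_jE_{c(j)}(w_j)$, where the $E_c$ are simple root vectors.

Let $\mf q$ consist of the equivariant functions vanishing at $\infty$ with poles only in the orbits of $u$ and the $w_j$. Let $\mf q_\h,\mf q_\n$ be its $\h$- and $\n$-valued parts. Consider the right Verma module over $\mf q$ with any highest weight $\Lambda\in\mf q_\h^*$. Define $\lambda$ by replacing the contribution of the sites in \eqref{lam} by $\Lambda$, and assume the Bethe equations. The left side of \eqref{eig} is then an element $R\in U(\mf q_\n)$.

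Both $R$ and the Bethe equations involve only the restriction of $\Lambda$ to a finite-dimensional subspace. There $\Lambda$ agrees with a finite sum of evaluations at auxiliary sites with suitable weights. If $R\ne0$, then after adding further sites of weight zero its image in the product of Verma modules is nonzero. This contradicts \eqref{eig}. So $R=0$, and \eqref{eig} holds in $V^*\otimes E_r$.

The component of $\mathsf v\Psi$ along the top vector of $V^*$ is the image of $\Psi$ in $E_r$. Each factor of the symbol of $\Psi$ is nonzero there, by \eqref{expand} and $k\ge T$. Hence $\mathsf v\Psi\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\chi\in\mc X$. The series in (c) is a formal horizontal flag at a regular singular point, so it converges. There is no monodromy around the points of $\Gamma z_i$, and all singularities are regular. So the flag continues meromorphically to $\mathbb P^1$, and $\chi=[\lambda]$ with $\lambda$ rational and equivariant. Moreover $\lambda(\infty)=0$. Indeed, if $\lambda\sim ct^n$ with $n\ge0$ and $c\ne0$, then some $Z_j[\lambda]$ grows like $t^{nd_j}$, contrary to (a).

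Choose small discs around the $z_i$ and around representatives of the other orbits of poles of $\lambda$ in $\C^\times$, with all their $\Gamma$-translates disjoint. On each disc $\lambda=\lambda_F$ for some flag $F$. The flags having a position of codimension at least two at some point of the disc form a set of measure zero. So by (O3) there are flags $F_n\to F$ such that $\lambda_{F_n}$ has residue $\lambda_i$ at $z_i$, while its other poles $w_j$ have residues $-\alpha_{c(j)}$ and satisfy the Bethe equations. We have $\lambda_{F_n}\to\lambda$ near the boundary of the disc. Integrating over the boundary shows that the number of poles of each colour is eventually constant.

Let $\lambda^{(n)}$ be the function \eqref{lam} with these poles and with $r=0$. By Cauchy's formula $\lambda^{(n)}\to\lambda$ on and outside the boundaries of the discs. So the functions $\lambda_{F_n}-\lambda^{(n)}$, which are holomorphic in the discs, tend to zero uniformly. Extend them equivariantly, and let $r_n$ be their Lagrange interpolation polynomial at all the points $\omega^pw_j$. It has bounded degree, and it is equivariant by uniqueness. It tends to zero by Hermite's contour formula. By construction $\lambda^{(n)}+r_n$ satisfies the Bethe equations.

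Lemma \ref{bethe} gives eigenvectors in $V^*\otimes E_{r_n}$ with eigenvalues $[\lambda^{(n)}+r_n]$. In a PBW basis they lie in one fixed finite-dimensional space, on which the $Z(u)$ act polynomially in $r$. A subsequence of the normalized eigenvectors therefore converges to an eigenvector in $V^*\otimes E_0$ with eigenvalue $\chi$.

The module $E_0$ is graded by degree in $t^{-1}$, and $\mf l$ strictly raises this degree. So the lowest component of the limit gives an eigenvector in $V^*$. A commutative algebra has the same joint eigenvalues on $V^*$ as on $V$. They all occur on $M$, because $\mathscr Z$ commutes with $\mf k$. \qed

\section{The Hamiltonians near the origin}\label{sec:origin}

\subsection{A slice}
In this section and the next we assume one of two hypotheses. In each case we choose nonzero simple root vectors $e_i$ and integers $s_i\ge1$ so that
\[
\xi(t)=\sum_ie_it^{s_i}
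\]
is equivariant.
\begin{enumerate}
\item[(R)] $\sigma e=\omega e$ for a principal nilpotent $e\in\n$. Passing to the component of height one, we may take $e=\sum e_i$. All $s_i$ equal $1$.
\item[(D)] $\sigma$ is a diagram automorphism of order $T>1$. We take $s_i=T$ on fixed nodes and $s_i=1$ on the others. In type $A_{2n}$, (R) also holds.
\end{enumerate}
In case (D) the projections $\bar\alpha_i$ of the simple roots are the simple roots of $\mf k$, and $\theta=T\varrho_{\mf k}$. Thus $\langle\theta,\check\alpha_i\rangle=\frac T2\langle\bar\alpha_i,\bar\alpha_i\rangle$, which gives
\begin{equation}\label{theta}
\langle\theta,\check\alpha_i\rangle=s_i,\quad\text{except at the two middle nodes of $A_{2n}$, where it is $\tfrac12$.}
\end{equation}

Define $\check s\in\h^\sigma$ by $\alpha_i(\check s)=s_i$. If $[\check s,x]=sx$, we say that $xt^n$ has \emph{level} $s-n$. Then $\xi$ has level $0$ and height $1$. Since $\xi(t)$ is principal nilpotent for $t\ne0$, the map $\ad\xi$ is injective on $\n_-[t,t^{-1}]$.

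Let $\mc S$ be a graded complement to $[\xi,\n_-[t]^\Gamma]$ in $(t\mf b_-[t])^\Gamma$. In case (R) we take $\mc S=(t\g^f[t])^\Gamma$, where $(e,2\check\varrho,f)$ is a principal triple. The levels in $\mc S$ are negative, and the part of level $-n$ has dimension
\begin{equation}\label{dimS}
\dim\mc S_n=\dim(\h\cap\g_n)-\nu_n,\qquad\nu_n:=\#\{\beta\text{ a positive root of }\mf k:\beta(\check s)=n\}.
\end{equation}
We view $\gr U(\mf l)$ as the algebra of polynomial functions of $L=\sum_{m\ge1}L_mt^m\in(t\g[t])^\Gamma$. Give degree $n$ to the coordinates on $\mc S_n$. Then restriction to $\xi+\mc S$ preserves the degree of functions of $\h^\sigma$-weight zero.

\subsection{The algebra $\mc Z$}
Let $\mc C\supset\mc Z$ be the centralizer in $U(\mf l)$ of the coefficients of $S(u)$.

\begin{prop}\label{vac}
We have $\mc Z=\mc C$. The symbols of its elements are $\mf p$-invariant, and restriction is an isomorphism $\gr\mc Z\to\C[\xi+\mc S]$. In case (D), every character of $\mc Z$ has the form $Z(u)\mapsto Z[\lambda](u)$ for an equivariant series $\lambda\in\lambda_0/t+\h^*[[t]]$.
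\end{prop}
\begin{proof}
\emph{Step 1: invariance.} Let $\Phi$ be the symbol of an element of $\mc C$, and suppose it depends only on $L_1,\dots,L_m$. It Poisson-commutes with the coefficient of $t^n$ in $\langle L,L\rangle$. For $T\mid n$ this says that
\[
d\Phi_L\big([(t^{-n}L)_{\ge0},L]\big)=0 .
\]
When $n>m$, the element $(t^{-n}L)_{\ge0}\in\mf p$ can be chosen independently of $L_1,\dots,L_m$. So $\Phi$ is $\mf p$-invariant.

\emph{Step 2: restriction is injective on invariants.} Work modulo a high power of $t$. Let $\Phi$ be invariant and zero on $\xi+\mc S$. By the definition of $\mc S$, the orbit of $\xi+\mc S$ under the group of $\n_-[t]^\Gamma$ is dense in $\xi+(t\mf b_-[t])^\Gamma$. So $\Phi$ vanishes on the latter space.

In case (R) we have $[e,\mf b]=\n$, so $[\xi,\mf p]\supset(t\n[t])^\Gamma$. The orbits through that space are therefore dense, and $\Phi=0$.

In the remaining cases, invariance under $\epsilon^{\check\varrho}$ shows that $\Phi$ vanishes on $\epsilon\xi+(t\h[t])^\Gamma$ for $\epsilon\neq0$, hence on $(t\h[t])^\Gamma$. Let $h$ be generic in this space. Then $\beta(h)$ vanishes at $0$ to order $1$ if the root $\beta$ is moved by $\sigma$, and to order $T$ if it is fixed. Outside type $A_{2n}$, $\sigma$ acts trivially on the root space of a fixed root. So $[h,\mf p]+(t\h[t])^\Gamma=(t\g[t])^\Gamma$, and again $\Phi=0$.

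We now have graded embeddings
\begin{equation}\label{chain}
\gr\mc Z\subset\gr\mc C\hookrightarrow\C[\xi+\mc S].
\end{equation}

\emph{Step 3: case (R).} By \eqref{terms}, $\gr\mc Z$ contains the coefficients of $P_j(L(t)/t)$. The $P_j$ are coordinates on $e+\g^f$ by Kostant's theorem \cite{K}. So these coefficients generate $\C[\xi+\mc S]$, and both maps in \eqref{chain} are isomorphisms.

\emph{Step 4: case (D).} Let $\mc B$ be the space of equivariant series $b=\sum_{n\ge1}b_nt^{n-1}$. The coefficient $b_n$ ranges over a space of dimension $\dim(\h\cap\g_n)$. Lemma \ref{bethe} with $m=0$ and trivial $V$ shows that
\[
\pi:\mc Z\to\C[\mc B],\qquad Z(u)\mapsto Z[\lambda_0/t+b](u),
\]
is a well-defined homomorphism. It is graded if $\deg b_n=n$.

Suppose that $b_n$ is killed by the linear parts of all elements of $\pi(\mc Z)$. By (O1), the variation $b_nt^{n-1}$ of $\partial_t+p_{-1}-\lambda_0/t$ is then an infinitesimal gauge transformation. By homogeneity its parameter is $\sum_kx_kt^{n-k}$, with $x_k\in{}^L\n$ of height $k$. Up to sign this means
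\[
b_n=\big(n+\ad(p_{-1}-\theta)\big)x,\qquad x=\textstyle\sum_kx_k .
\]
The element $x$ is unique, because $\ad p_{-1}$ is injective on ${}^L\n$. So it lies in the $\omega^n$-eigenspace of the diagram automorphism of ${}^L\g$. Its nonzero component of greatest height satisfies $[\theta,x_k]=nx_k$. Each orbit of root spaces contributes at most one dimension to an eigenspace. Hence these $b_n$ form a space of dimension at most
\[
\nu'_n:=\#\{\sigma\text{-orbits of positive roots }\alpha:\langle\theta,\check\alpha\rangle=n\}.
\]

We claim that $\nu'_n=\nu_n$. Outside type $A_{2l}$ the orbits correspond to the positive roots of $\mf k$, and $\langle\theta,\check\alpha\rangle=\alpha(\check s)$ by \eqref{theta}. In type $A_{2l}$ we have $\theta=(l-\frac12,\dots,\frac12,0,-\frac12,\dots,\frac12-l)$. There $\nu'_n$ counts the roots of height $n$ in $C_l$, and $\nu_n$ counts those in $B_l$. These numbers agree, since the two systems have the same exponents.

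By \eqref{dimS}, $\pi(\mc Z)$ therefore contains, for each $n$, $\dim\mc S_n$ elements of degree $n$ with independent linear parts. Together with suitable linear forms they freely generate $\C[\mc B]$. So the Hilbert series of $\pi(\mc Z)$ is at least that of $\C[\xi+\mc S]$. Comparing with \eqref{chain}, we find that both maps there are isomorphisms, that $\pi$ is injective, and that the chosen elements generate $\pi(\mc Z)$. In particular every character of $\mc Z$ extends to $\C[\mc B]$.
\end{proof}

\subsection{Proof of Theorem \ref{B}(1)}
By Proposition \ref{vac}, a joint eigenvalue on $V$ is given near $0$ by an oper $\chi$ satisfying (c). By \eqref{terms}, $Z_j(u)$ is rational, regular away from $0$ and the $\Gamma z_i$, and $O(u^{-d_j})$ at infinity. So $\chi$ is rational and satisfies (a). The Laurent coefficients of $Z(u)$ at $z_i$ are induced by the modes of $Z$ on the Weyl module at $z_i$ \cite[\S3]{VY2}. So (O2) gives (b). The reverse inclusion is Theorem \ref{A}. \qed

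\subsection{Adjoints}
\begin{cor}\label{adj}
In case (D), the image of $\mathscr Z$ in $\operatorname{End}V$ is stable under transposition for the tensor product of the contravariant forms. In either case, if $T=2$ and the $z_i$ are real, then $\mathscr Z$ is diagonalizable on $V$.
\end{cor}
\begin{proof}
The element $[\sigma^kI^a,I_a]$ lies in the centre of $\mf k$, so it vanishes in case (D). If $\sigma^2=1$ it equals its own negative. In both situations the recursion gives $S(u)=\frac12I_a(u)I^a(u)+cu^{-2}$ with $c$ a scalar.

In case (D) the Chevalley anti-involution commutes with $\sigma$. Extended to $U(\mf l)$ with $t$ fixed, it fixes $S(u)$. So it preserves $\mc C=\mc Z$.

If $T=2$, the same argument applies to the antilinear anti-involution of a $\sigma$-stable compact form. For real $z_i$ this is the Hermitian adjoint on $V$. So $\mc Z$ acts by a commutative algebra of normal operators.
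\end{proof}

\section{Multiplicity one}\label{sec:mult}

\begin{prop}\label{one}
Assume (R) or (D), and let $\theta+T\mu$ be dominant. Then every joint eigenspace in $M_\mu$ is one-dimensional.
\end{prop}

We first embed $M_\mu$ in a module $V\otimes E$. We then show that every eigenvector in the image has a nonzero component along the top vector.

\subsection{Central characters}
For $Z$ of degree $d$, let $Z_\infty$ be the coefficient of $u^{-d}$ in the expansion of $Z(u)$ at infinity.

\begin{lem}\label{cent}
On the $\mf k$-isotypic component of $V$ of type $\mu$, the $Z_\infty$ act by scalars. Types $\mu$ and $\mu'$ give the same scalars only if $\theta+T\mu'\in W(\theta+T\mu)$.
\end{lem}
\begin{proof}
On $V$ we have $A(u)=T\,\Pi_0A/u+O(u^{-2})$. So $Z_\infty$ is given by an element of the diagonal $U(\mf k)$ that does not depend on $V$. This element is central, because $\mathscr Z$ commutes with $\mf k$. Apply Lemma \ref{bethe} with $m=0$ and $r=0$ for varying $\lambda_i$. By Zariski density, the value of $Z_\infty$ at highest weight $\mu$ is $Z[(\lambda_0+T\mu)/t](1)$. These numbers determine the residue of that oper, which is the orbit $W(\theta+T\mu)$.
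\end{proof}

\subsection{The module at infinity}
Regard $\xi$ as a linear form on $\mf L$. It is supported in level $0$ and height $-1$, and it vanishes on $\mf p$. Define
\[
\mf m_0=\mf l_{\text{level}\ge0},\qquad\mf c=\mf l_{\text{level}<0},\qquad\mf a=\mf p_{\text{level}>0},\qquad\mf m=\mf m_0\oplus\mf a .
\]
The spaces $\mf c$ and $\mf a$ are finite-dimensional, with values in $\n_-$ and $\n$ respectively. The space $\mf m$ is spanned by the elements of positive level and those of level $0$ and negative height. So it is a subalgebra, the cocycle vanishes on it, and $\xi$ is a character of it.

Identify $\mf a^*$ with the $\mf m_0$-module $(\mf m/\mf m_0)^*$, and put
\[
E=\Ind_{\mf m_0}^{\mf l}\C_\xi,\qquad E'=\Ind_{\mf m_0}^{\mf l}(\mf a^*\otimes\C_\xi).
\]
These modules are smooth. They are graded by level, with finite-dimensional pieces. The generator $1$ spans the level $0$ part of $E$. All other levels of $E$, and all levels of $E'$, are negative.

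Let $x_a$ be a homogeneous basis of $\mf a$, and set $\Omega=\sum_ax_a\otimes x_a^*\in\Ind E'$. We claim that $x\Omega=\xi(x)\Omega$ for homogeneous $x\in\mf m_0$. The $\mf a$-components of the $[x,x_a]$ cancel against the action of $x$ on $\mf a^*$. The $\mf m_0$-components leave a vector in $1\otimes\mf a^*$ of the same level as $x$. That vector is zero, since $\mf a^*$ has only negative levels. So $1\mapsto\Omega$ defines a homomorphism $\Ind E\to\Ind E'$. By Lemma \ref{funct} it induces a map
\[
\delta:V\otimes E\to V\otimes E'
\]
commuting with all $Z(u)$.

Grade $V$ by the eigenvalue of $\check s$, and call this its level. The map $\delta$ does not lower the level. Indeed, an element $xt^n\in\mf p$ of level $s-n$ acts on $V$ with level $s\ge s-n$.

\begin{lem}\label{embed}
If $\theta+T\mu$ is dominant, there is a subspace $K\subset\ker\delta$ that is stable under the $Z(u)$ and isomorphic to $M_\mu$ as a module over them.
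\end{lem}
\begin{proof}
By \eqref{expand}, on both $V\otimes E$ and $V\otimes E'$ the operator $Z(u)$ is $Z(u)|_V\otimes1$ plus terms that strictly raise the level. So the parts of level at least $\mu(\check s)$ are finite-dimensional submodules. In these let $K$ and $K'$ be the generalized eigenspaces of the $Z_\infty$ for the character of type $\mu$.

Their associated graded spaces involve only isotypic components of $V$ of types $\mu'$ with $\theta+T\mu'\in W(\theta+T\mu)$. By dominance, $\mu'(\check s)<\mu(\check s)$ unless $\mu'=\mu$. In the component of type $\mu$ the top level is $\mu(\check s)$, and it is occupied exactly by $M_\mu$. Hence $\gr K=M_\mu\otimes1$ and $K'=0$. Projection to level $\mu(\check s)$ identifies $K$ with $M_\mu$, and $\delta K\subset K'=0$.
\end{proof}

\subsection{Leading terms}
We now use a different filtration. For $x\in\mf L$ of height $a$, give $\tilde x=x-\xi(x)$ the \emph{order} $a+\frac12$. Give vectors in $V$ and $\mf a^*$ order equal to their height. The commutator $[\tilde x,\tilde y]$ equals the scalar $\xi([x,y])$ plus terms of lower order. So the associated graded of the enveloping algebra is the Weyl algebra of the form $\xi([x,y])$.

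This form vanishes on $\mf c$ by height. By the PBW theorem,
\[
\gr(V\otimes E)=V\otimes S(\mf c),\qquad\gr(V\otimes E')=V\otimes S(\mf c)\otimes\mf a^* .
\]
For $x\in\mf m$, let $\partial_x$ be the derivation of $S(\mf c)$ with $\partial_xc=\xi([x,c])$ for $c\in\mf c$. If $x\in\mf m_0$, then $\tilde x$ acts on $\gr E$ as $\partial_x$. An element $x\in\mf l$ of height $a$ acts on $V\otimes E$ as
\begin{equation}\label{three}
\xi(x)+\tilde x|_E+x|_V,\qquad\text{with orders at most }a+1,\ a+\tfrac12,\ a .
\end{equation}

Let $\psi\in K$ be a nonzero joint eigenvector, with leading term $\bar\psi$. If an operator of order at most $p$, with $p>0$, has $\psi$ as an eigenvector, then its order $p$ part kills $\bar\psi$. We use this repeatedly.

\begin{lem}\label{const}
We have $\bar\psi\in V\otimes1$.
\end{lem}
\begin{proof}
The map $\delta$ sends $v\otimes c_1\cdots c_q$ to $\sum_a[v\otimes c_1\cdots c_qx_a\otimes x_a^*]$. Commute $x_a$ to the left and let it act on $V$. The action on $V$ is of lower order, so the leading part of $\delta$ is $-\sum_a\partial_{x_a}\otimes x_a^*$. Since $\delta\psi=0$, we get $\partial_x\bar\psi=0$ for all $x\in\mf a$.

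Next take an element of $\mc Z$ of PBW degree $q\ge1$, with symbol $\Phi$. It has height zero, so $\Phi(\xi)=0$. The differential $x=d\Phi_\xi\in\mf l$ has height $q-1\ge0$, so it lies in $\mf m_0$. By \eqref{three} the element acts with order at most $q-\frac12$ and leading part $\partial_x$. Hence $\partial_x\bar\psi=0$ for these $x$ too.

It remains to show that all these derivations together span $\mf c^*$. Suppose $y\in\mf c$ is killed by all of them. The element $[\xi,y]$ is $\mf b_-$-valued and has only negative levels. Its terms with nonpositive powers of $t$ lie in a space dual to $\mf a$, so they vanish. Thus $[\xi,y]\in(t\mf b_-[t])^\Gamma$, and it is killed by every $d\Phi_\xi$.

By Proposition \ref{vac}, these differentials vanish on $[\xi,\mf p]$ and separate the points of $\mc S$. So $[\xi,y]\in[\xi,\n_-[t]^\Gamma]$. By injectivity of $\ad\xi$ we get $y\in\n_-[t]\cap\mf c=0$.
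\end{proof}

We also need the following result of \cite{FFRy} (Theorem B and the proof of Corollary 2). Let $e'\in\n$ be a sum of nonzero simple root vectors. In the $T=1$ formula for $Z(u)$, replace the currents by $A/u+\langle e',A\rangle$, and write the result as $\sum_pZ_p^{e'}u^{p-d}$. The $Z_p^{e'}$ generate the shift of argument algebra, and $Z^{e'}_p$ has height $p$. Every $V_\lambda$ is free of rank one over a Gorenstein quotient of this algebra. This property passes to dual modules, so it does not depend on ordering conventions. It follows that the common kernel of the $Z_p^{e'}$ with $1\le p<d$, over all homogeneous $Z$, is the highest weight line.

\begin{proof}[Proof of Proposition \ref{one}]
Fix $i$, and expand $Z(u)$ on $V\otimes E$ about $z_i$. A current of height $a$ has polar part $A^{(i)}/(u-z_i)$, of order $a$. Its regular part has order at most $a+1$. By \eqref{expand} and \eqref{three}, the order $a+1$ part of its value at $z_i$ is the scalar $\langle e',A\rangle$, where $e'=-T\xi(z_i)/z_i$.

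Consider the coefficient of $(u-z_i)^{p-d}$, for $1\le p<d$. In a term \eqref{terms}, each regular factor lowers the possible pole order by at least one. So a contribution to this coefficient has at most $p$ regular factors, and hence order at most $p$. Order $p$ is reached only when $r=0$ and there are $p$ undifferentiated regular factors, each replaced by $\langle e',A\rangle$. The order $p$ part is therefore $Z_p^{e'}$, acting on the $i$th tensor factor.

All these operators kill $\bar\psi$. With Lemma \ref{const}, this shows that $\bar\psi$ is a multiple of $v_{\lambda_1}\otimes\dots\otimes v_{\lambda_N}\otimes1$. That vector spans the part of highest order. So its coefficient is a linear form on $K$ that is nonzero on every nonzero joint eigenvector. Hence the joint eigenspaces in $K\cong M_\mu$ are one-dimensional.
\end{proof}

\subsection{Proofs of Theorems \ref{B} and \ref{C}}
Theorem \ref{C} follows from Proposition \ref{one} and Corollary \ref{adj}.

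In case (D), $\theta+T\mu=T(\varrho_{\mf k}+\mu)$ is regular dominant for every $\mu$. By Lemma \ref{cent}, different $M_\mu$ have no common eigenvalue. So Proposition \ref{one} shows that the joint eigenspaces in $M$ are one-dimensional.

The contravariant form is nondegenerate on $M$. By Corollary \ref{adj}, the joint eigenspaces in $M^*$ are then also one-dimensional. A finite-dimensional module over a commutative algebra is cyclic exactly when the joint eigenspaces of its dual are one-dimensional. Thus both $M$ and $M^*$ are cyclic, which gives (2).

Part (3) for real $z_i$ follows from (1), (2) and Corollary \ref{adj}. Simplicity of the spectrum is a Zariski open condition, so it also holds for generic $z_i$. \qed

\section{Examples and special cases}\label{sec:ex}

\subsection{Diagram automorphisms}\label{sec:diag}
Outside type $A_{2n}$, equation \eqref{theta} shows that $\lambda_0$ is dominant integral. By (O3), $\chi$ lies in $\Op^{\lambda_0}$ at $0$ exactly when $\chi=[\lambda]$ for some $\lambda\in\lambda_0/t+\h^*[[t]]$. These $\lambda$ form the big cell of the flag variety. If $\chi$ is equivariant in the sense of \cite{LV}, then $\Gamma$ acts on this cell. A finite order automorphism of an affine space has a fixed point, so some such $\lambda$ is equivariant. Condition (c) therefore says that $\chi$ is equivariant and lies in $\Op^{\lambda_0}$ at $0$.

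\subsection{The pair $\mf{sl}_n\supset\mf{so}_n$}
Take $T=2$. For odd $n$ this is a diagram automorphism. For $n=2m$, the nonzero weights of $\h^\sigma$ on $\g$ form the system $C_m$, and the roots of $\mf k$ form $D_m$. The weight $\theta+2\mu=2(\varrho_{\mf k}+\mu)$ is dominant for at least one of the two positive systems of $C_m$ containing that of $D_m$. For either choice the middle simple root space of $\g$ lies in $\g_1$, and $\sigma$ exchanges the others in pairs. So (R) holds. By Theorem \ref{C}, for real $z_i$ the spectrum is simple on every $M_\mu$.

\subsection{Proof of Theorem \ref{D}}
Put $(k_1,\dots,k_6)=(0,1,2,6,7,8)$, so that $\sigma E_{ab}=\omega^{k_a-k_b}E_{ab}$ and $\mf k=\h$. Let $J=\{1,3,4,6\}$ and $\mu=\sum_{a\in J}\epsilon_a$. The space $M_\mu$ has the basis $v_a\otimes\prod_{b\in J\setminus a}v_b$, $a\in J$, where the $v_a$ are the standard basis of $\C^6$.

We compute \eqref{quad} using \eqref{gamma} and the identity
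\[
\sum_{p=0}^{T-1}\frac{\omega^{pm}}{z_1-\omega^{-p}z_2}=\frac{Tz_1^{T-1-m}z_2^m}{z_1^T-z_2^T},\qquad0\le m<T .
\]
After rescaling the basis by powers of $z_2/z_1$ and subtracting a scalar, $z_1\mc H_1/T$ becomes
\[
H=\begin{pmatrix}y_1&c&c&c\\c-1&y_2&c&c\\c-1&c-1&y_3&c\\c-1&c-1&c-1&y_4\end{pmatrix},\qquad c=\frac{z_1^T}{z_1^T-z_2^T}\notin\{0,1\}.
\]
The diagonal entries are the numbers $a-6k_a/12$ for $a\in J$, so $y=(1,2,1,2)$. In $H-(2-c)$ the first two rows coincide, and so do the last two. Thus $H$ has a two-dimensional eigenspace. It remains to show that every element of $\mathscr Z$ acts on $M_\mu$ as a polynomial in $H$.

Tensor $V$ with the one-dimensional module on which equivariant functions act by evaluation at $0$ followed by $\eta\in\h^*$. The $Z(u)$ still commute, and they depend polynomially on $\eta$. The matrix $H$ is replaced by $H(\eta)$, in which $\eta_a$ is added to the diagonal entry labelled by $a$. So $y$ can now be arbitrary.

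Suppose $H(\eta)f=xf$, and put $q_j=y_j-x-c$. Subtracting consecutive rows, and combining the first row with the last, we get
\[
(q_j+1)f_j=q_{j+1}f_{j+1}\quad(j=1,2,3),\qquad c(q_4+1)f_4=(c-1)q_1f_1 .
\]
If at most one $q_j$ is $0$, these equations determine $f$ from a single coordinate. The same is true if at most one $q_j$ is $-1$. So the eigenspaces of $H(\eta)$ are one-dimensional unless $\eta$ lies in a subvariety of codimension three.

Off this subvariety, the centralizer of $H(\eta)$ has the basis $1,H(\eta),H(\eta)^2,H(\eta)^3$. The coefficients of $Z(u)$ in this basis are regular functions of $\eta$ there, so by Hartogs' theorem they are polynomials. Setting $\eta=0$ shows that $Z(u)$ is a polynomial in $H$ on $M_\mu$. \qed

\begin{rem}\label{rem:ikr}
The matrices $H(\eta)$ are quadratic Hamiltonians of the trigonometric Gaudin model with marked points $z_i^T$. The generators of the trigonometric Gaudin algebra commute with them, preserve weights, and are polynomial in the twist. The same argument shows that, for a special twist, this algebra acts on $M_\mu$ by polynomials in a matrix with a two-dimensional eigenspace. So it has no cyclic vector in $V$.
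\end{rem}

\end{document}
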